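\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cyc}{\mathbf c}
\newcommand{\dec}{\mathbf d}
\newcommand{\infs}{\operatorname{inf}_s}
\newcommand{\sups}{\operatorname{sup}_s}
\newcommand{\INF}{t_{\inf}}
\newcommand{\SUP}{t_{\sup}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\supp}{\operatorname{supp}}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title[Standard reduction systems in ultra summit sets]
{A short proof of the Lee--Lee theorem\\
on standard reduction systems in ultra summit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be a non-periodic reducible braid.
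E.-K.~Lee and S.-J.~Lee proved that if the outermost component of $\alpha$
has larger summit infimum than $\alpha$, then every ultra summit conjugate
of $\alpha$ preserves a family of round circles.
They proved five companion statements, concerning decycling, split braids
and powers. We give a short proof of all six, with the same bounds.
The main step is to carry an arbitrary positive conjugator along the cycling
orbit, multiplying it each time by a fixed multitwist so that it stays positive.
The proof uses no standardizers, no convexity theorem for summit sets,
and no theory of canonical reduction systems.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$, let $D\subset\mathbb C$ be the closed disk with diameter
$[0,n+1]$, and put $D_n=D\setminus\{1,\ldots,n\}$.
The braid group $B_n$ is the mapping class group of $D_n$ relative to the
boundary. We write $*$ for its left action on isotopy classes of curves and arcs.
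A \emph{reduction system} of $\alpha\in B_n$ is a nonempty family $\C$ of
disjoint simple closed curves, each enclosing between $2$ and $n-1$ punctures,
with $\alpha*\C=\C$. A braid that has one is \emph{reducible}.
The family is \emph{unnested} if no member encloses another, and
\emph{standard} if it can be drawn as round circles with real centers.
This paper concerns conditions which force a braid to have a standard
reduction system.

\subsection{Motivation and previous work}

Standard reduction systems are easy to detect.
Benardete, Guti\'errez and Nitecki~\cite{BGN95} showed that a reducible braid
has at least one super summit conjugate with such a system, but to find that
conjugate one may have to list the whole super summit set.
Lee and Lee~\cite[Theorem~7.4]{LL08} gave conditions under which \emph{every}
ultra summit conjugate will do.

Their proof has several stages. They study normal forms of braids which keep
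curves round, and deduce that each curve system has a least positive
standardizing braid. Using the convexity theorems of~\cite{FG03,Geb05}, they
show that conjugation by this braid preserves summit sets.
They then follow the outermost component under cycling, determine the outermost
canonical reduction curves of a shortest split braid, and compare the least
standardizing braids along a cycling orbit.

We know of no other proof of their theorem.
Gonz\'alez-Meneses and Wiest~\cite{GW11} removed the hypothesis on the outermost
component, but they use a different set of conjugates and obtain curves which
may be only almost round.
Cumplido~\cite{Cum19} extended least standardizers to Artin groups of spherical
type. For these groups, Cumplido, Gebhardt, Gonz\'alez-Meneses and
Wiest~\cite{CGGW19} used products of cycling conjugators to study membership in
parabolic subgroups, which corresponds to the case of split braids.

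\subsection{Our results}

We use the following notation, which is defined in \S\ref{sec:garside}.
\begin{itemize}
\item $\infs$ and $\sups$ are the summit infimum and supremum, and $\INF$ and
$\SUP$ are the growth rates of $\inf$ and $\sup$ under taking powers.
\item $[\alpha]^U$ and $[\alpha]^U_\dec$ are the ultra summit sets for cycling
and for decycling.
\item For an unnested reduction system $\C$ of $\alpha$, the braid $\alpha_\C$
is obtained by shrinking each disk bounded by $\C$ to a puncture.
It is defined up to conjugacy.
\item A braid is \emph{split} if it has a conjugate which can be written without
one of the generators $\sigma_i$. It is \emph{periodic} if it has a nonzero
power in $\langle\Delta^2\rangle$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $\alpha\in B_n$ be non-periodic, with an unnested reduction system $\C$.
Then all braids in the following sets have standard reduction systems:
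\begin{enumerate}
\item[(i)] $[\alpha]^U$, provided $\infs(\alpha_\C)>\infs(\alpha)$;
\item[(ii)] $[\alpha]^U_\dec$, provided $\sups(\alpha_\C)<\sups(\alpha)$;
\item[(iii)] $[\alpha]^U\cup[\alpha]^U_\dec$, provided $\alpha$ is split;
\item[(iv)] $[\alpha^q]^U\cup[\alpha^q]^U_\dec$ for some $1\le q<n$,
provided $\alpha_\C$ is periodic;
\item[(v)] $[\alpha^q]^U$ for some $1\le q<n(n-1)/2$,
provided $\INF(\alpha_\C)>\INF(\alpha)$;
\item[(vi)] $[\alpha^q]^U_\dec$ for some $1\le q<n(n-1)/2$,
provided $\SUP(\alpha_\C)<\SUP(\alpha)$.
\end{enumerate}
\end{theorem}

Theorem~7.4 of~\cite{LL08} is the case in which $\C$ consists of the outermost
curves of the canonical reduction system of $\alpha$. Then $\alpha_\C$ is, up to
conjugacy, the braid called $\alpha_\ext$ there.

We keep the outline of~\cite{LL08}: the cycling orbit of $\beta\in[\alpha]^U$
yields a positive braid $T$ commuting with $\beta$, and the aim is to show that
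$T$ is split. What is new is the way this is shown. Part (i) goes as follows.
\begin{itemize}
\item Take any positive braid $H$ conjugating $\beta$ to a braid $\gamma$ for
which $\C$ has become round and the outer braid has maximal infimum.
A large multitwist $W$ along the round curves commutes with $\gamma$ and
satisfies $\inf(W\gamma)>\infs(\alpha)$.
\item A short induction shows that $T^j$ is a suffix of $W^{jm}H$ for all $j$,
where $m$ is a period of the orbit. Since $W$ omits a generator and $H$ does not
depend on $j$, the braid $T$ omits a generator.
\item The generators occurring in $T$ determine a family of round circles, and
every braid commuting with $T$ preserves this family.
\end{itemize}

Besides the basic Garside structure and elementary surface topology, we quote
two results. One is that a positive Dehn twist moves all arcs to the same side
(Theorem~\ref{thm:SW}). The other is the classification of periodic braids,
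needed only for (iv), as in~\cite{LL08}.
For (v) and (vi), Lee and Lee also quote their work on translation
numbers~\cite{LL07,LL08b}. We include a short direct proof of the fact required
(Lemma~\ref{lem:power}).

\subsection{Organization}

Section~\ref{sec:garside} contains the Garside theory we need, and
\S\ref{sec:split} treats positive split braids.
In \S\ref{sec:uss} we deduce Theorem~\ref{thm:main} from
Proposition~\ref{prop:key}, which is proved in \S\ref{sec:proof}.

\section{Garside theory in braid groups}\label{sec:garside}

The facts recalled without proof in \S\S\ref{ss:monoid}--\ref{ss:cycling} are
classical; see~\cite{Gar69,EM94}.

\subsection{Positive braids}\label{ss:monoid}

Let $\sigma_i$ be the positive half twist along $[i,i+1]$, let $B_n^+$ be the
monoid of \emph{positive} braids generated by $\sigma_1,\ldots,\sigma_{n-1}$,
and let $\Delta$ be the half twist on all strands.
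All positive words for $P\in B_n^+$ have the same length $|P|$ and involve the
same generators. The set of indices of these generators is the \emph{support}
$\supp(P)$.

Write $x\le_L y$ if $x^{-1}y$ is positive. This is a lattice order on $B_n$,
whose meet we denote by $\wedge$. It is invariant under left multiplication.
The automorphism $\tau(x)=\Delta^{-1}x\Delta$ sends $\sigma_i$ to
$\sigma_{n-i}$, so the order is also invariant under $\tau$ and under right
multiplication by $\Delta^{\pm1}$.
The braid $\Delta^2$ is central, and every braid becomes positive when
multiplied by a large power of it. In particular, conjugate braids are conjugate
by a positive braid. Put
\[
\inf(x)=\max\{p:\Delta^p\le_L x\},\qquad \sup(x)=\min\{p:x\le_L\Delta^p\}.
\]
Then $\inf(xy)\ge\inf(x)+\inf(y)$ and $\sup(x)=-\inf(x^{-1})$.
Let $\infs(x)$ be the maximum of $\inf$, and $\sups(x)$ the minimum of $\sup$,
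on the conjugacy class of $x$. Let $\INF(x)$ and $\SUP(x)$ be the limits of
$\inf(x^m)/m$ and $\sup(x^m)/m$ as $m\to\infty$.
By superadditivity of $\inf$, these limits exist and are conjugacy invariants.

\subsection{Cycling and decycling}\label{ss:cycling}

For $\beta\in B_n$, put
\[
\iota(\beta)=\beta\Delta^{-\inf(\beta)}\wedge\Delta
\qquad\text{and}\qquad A(\beta)=\Delta\,\iota(\beta)^{-1}.
\]
Since $\iota(\beta)\le_L\Delta$ and $\iota(\beta)\ne\Delta$, the braid
$A(\beta)$ is positive and nontrivial.
The \emph{cycling} of $\beta$ is $\cyc(\beta)=\iota(\beta)^{-1}\beta\,\iota(\beta)$.
As in~\cite{LL08}, we use the variant
\[
\cyc_0(\beta)=A(\beta)\,\beta\,A(\beta)^{-1}=\tau(\cyc(\beta)).
\]
The involution $\tau$ commutes with $\cyc$, so $\cyc_0^m=\cyc^m$ for even $m$.
The \emph{decycling} $\dec$ moves the last factor of the left normal form of
$\beta$ to the front. This factor is $A(\beta^{-1})$, so
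$\dec(\beta)=\cyc_0(\beta^{-1})^{-1}$.

Among the conjugates $\beta$ of $\alpha$ with $\inf(\beta)=\infs(\alpha)$ and
$\sup(\beta)=\sups(\alpha)$, those lying on a closed orbit of $\cyc$ form
$[\alpha]^U$, and those lying on a closed orbit of $\dec$ form $[\alpha]^U_\dec$.
Thus
\begin{equation}\label{eq:dual}
[\alpha]^U_\dec=\{\beta^{-1}:\beta\in[\alpha^{-1}]^U\},\quad
\sups(\alpha)=-\infs(\alpha^{-1}),\quad
\SUP(\alpha)=-\INF(\alpha^{-1}).
\end{equation}

We need one well-known property of cycling, which is also recorded
in~\cite[\S2.3]{LL08}.

\begin{lemma}\label{lem:suffix}
If $P$ is positive and $\inf(P\beta)>\inf(\beta)$, then $PA(\beta)^{-1}$ is positive.
\end{lemma}

\begin{proof}
Let $X=\beta\Delta^{-\inf(\beta)}$. We have $\Delta\le_L PX$ and
$\Delta\le_L P\Delta$, so $\Delta\le_L P(X\wedge\Delta)=P\iota(\beta)$.
Hence $PA(\beta)^{-1}=P\iota(\beta)\Delta^{-1}$ is positive.
\end{proof}

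\subsection{Outer braids}\label{ss:outer}

Let $J\subset\{1,\ldots,n-1\}$. We call $J$ \emph{proper} if it omits some index.
The \emph{blocks} of $J$ are the $k=n-|J|$ connected components of
\[
E_J=\{1,\ldots,n\}\cup\bigcup_{i\in J}[i,i+1].
\]
Let $\C_J$ consist of one round circle about each block that is not a point.
The unnested standard systems are exactly the $\C_J$ with $J$ nonempty and
proper, that is, with $2\le k\le n-1$.
The group $G_J=\langle\sigma_i:i\in J\rangle$ consists of the braids supported
in the disks bounded by $\C_J$, and is the direct product of the braid groups of
these disks.

We recall the usual description of a braid by tubes
(see~\cite[\S3]{LL08} or~\cite[\S2]{GM11}).
Suppose that $\gamma*\C_J$ is standard. Shrinking the round disks to punctures
turns $\gamma$ into a $k$-braid $\hat\gamma$, its \emph{outer braid}.
This operation respects composition and inversion, and $\hat\Delta$ is the half
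twist of $B_k$.
Conversely, given $g\in B_k$, replace each strand by as many parallel strands as
there are punctures in the corresponding block of $J$.
The resulting $n$-braid $\langle g\rangle$ sends $\C_J$ to a standard system,
has outer braid $g$, and is positive if $g$ is.
The braid $\langle\hat\gamma\rangle^{-1}\gamma$ preserves $\C_J$ and is trivial
outside it, up to twists along $\C_J$. Therefore
\begin{equation}\label{eq:tube}
\gamma\in\langle\hat\gamma\rangle\,G_J .
\end{equation}

\begin{definition}
Let $\C$ be an unnested reduction system of $\alpha$. Choose $h\in B_n$ such that
$h*\C$ is a standard system $\C_J$. We write $\alpha_\C$ for the outer braid of
$h\alpha h^{-1}$ with respect to $\C_J$.
\end{definition}

Another choice $h'$ conjugates $\alpha_\C$ by the outer braid of $h'h^{-1}$.
Every conjugate of $\alpha_\C$ arises in this way, by taking
$h'=\langle g\rangle h$. For a fixed $h$ we have $(\alpha^q)_\C=(\alpha_\C)^q$
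for all $q\in\Z$.

\begin{lemma}\label{lem:twist}
Let $J$ be nonempty and proper, and let $\gamma*\C_J=\C_J$. Then there is a
positive braid $W\in G_J$ such that $W\gamma=\gamma W$ and
$\inf(W\gamma)\ge\inf(\hat\gamma)$.
\end{lemma}

\begin{proof}
Let $u=\inf(\hat\gamma)$. The outer braid $g=\hat\Delta^{-u}\hat\gamma$ of
$\Delta^{-u}\gamma$ is positive, and by~\eqref{eq:tube} we have
$\Delta^{-u}\gamma=\langle g\rangle\eta$ with $\eta\in G_J$.
Let $Z\in G_J$ be the product of the positive Dehn twists along the curves of
$\C_J$, that is, of the full twists of the blocks. It commutes with $\gamma$
because $\gamma$ permutes these curves.
Take $W=Z^e$ with $e\ge1$ so large that $\eta W$ is positive.
Then $\Delta^{-u}\gamma W=\langle g\rangle\eta W$ is positive.
\end{proof}

\subsection{Powers}

The next lemma is used only for parts (v) and (vi). It is due to Lee and
Lee~\cite[Theorem~5.1]{LL08b}, who derive it from~\cite{LL07} and Schur's theorem
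on partitions. The proof below takes a meet along an orbit, a familiar device in
lattices, and then looks for a short cycle, as Haettel and Osajda~\cite{HO21} do
for translation lengths in Helly graphs.

\begin{lemma}\label{lem:power}
Let $g\in B_k$ with $k\ge2$, and let $N=k(k-1)/2$. Then
$\infs(g^q)\le q\,\INF(g)$ for all $q\ge1$, with equality for some $q\le N$.
\end{lemma}

\begin{proof}
Here $\Delta$ denotes the half twist of $B_k$, so that $|\Delta|=N$.
Any conjugate $y$ of $g^q$ satisfies $\inf(y)\le\INF(y)=q\,\INF(g)$, which gives
the inequality. For the equality it suffices to find, for each $m\ge1$, some
$1\le q\le N$ with $\infs(g^q)/q\ge u/m$, where $u=\inf(g^m)$. For $r\in\Z$ put
\[
x_r=\bigwedge_{a\ge0}g^a\Delta^{\lfloor (r-au)/m\rfloor}.
\]
Since $\Delta^u\le_L g^m$, the term with index $a$ is $\le_L$ the term with index
$a+m$, so this is a finite meet. Comparing terms gives
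\[
x_r\le_L x_{r+1},\qquad x_{r+m}=x_r\Delta,\qquad x_{r+u}\le_L g\,x_r .
\]
Call $r$ a \emph{jump} if $x_r\ne x_{r+1}$. By the first two relations, the jumps
form at least one and at most $N$ residue classes modulo $m$.
Let $r_0$ be a jump, and let $r_{i+1}$ be the least jump with $r_{i+1}\ge r_i+u$.
Then $x_{r_{i+1}}=x_{r_i+u}\le_L g\,x_{r_i}$.
Two of $r_0,\ldots,r_N$ are congruent modulo $m$, say $r_{i+q}=r_i+pm$ with
$1\le q\le N$, and then $pm\ge qu$.
For $x=x_{r_i}$ we obtain $x\Delta^p=x_{r_{i+q}}\le_L g^qx$.
Hence $\inf(x^{-1}g^qx)\ge p\ge qu/m$.
\end{proof}

\section{Positive split braids}\label{sec:split}

Fix a hyperbolic metric on $D_n$, with geodesic boundary and with cusps at the
punctures, which is invariant under complex conjugation. The intervals $(i,i+1)$
are then geodesics.
By an \emph{arc} we mean an oriented simple arc in $D_n$ which joins two boundary
points and has punctures on both sides, taken up to isotopy fixing the endpoints.
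Each arc has a unique geodesic representative, and a family of disjoint arcs can
be made geodesic by one ambient isotopy (see~\cite[Chapter~1]{FM12}).
Arcs with a common initial point are totally ordered by the angle at which their
geodesics leave the boundary. With the appropriate choice of direction, this
order $\preceq$ has the following properties, which go back to Nielsen and Thurston.

\begin{theorem}[{\cite[Propositions 2.2 and 2.4]{SW00}}]\label{thm:SW}
The action of $B_n$ preserves $\preceq$. If $t$ is the positive Dehn twist along
a simple closed geodesic $C$, then $a\preceq t*a$ for every arc $a$, and the
inequality is strict if the geodesic representing $a$ meets $C$.
\end{theorem}

\begin{lemma}\label{lem:mono}
Let $a$ be an arc.
\begin{enumerate}
\item[(i)] If a word for $P$ is obtained by deleting letters from a positive word
for $Q$, then $P*a\preceq Q*a$.
\item[(ii)] If $\sigma_i*a=a$, then the geodesic representing $a$ is disjoint
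from $[i,i+1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The braid $\sigma_i^2$ is the positive Dehn twist along the closed geodesic
surrounding $[i,i+1]$. An arc which meets $[i,i+1]$ must cross that geodesic, and
(ii) follows. If $\sigma_i*b\prec b$ for some arc $b$, then
$\sigma_i^2*b\prec\sigma_i*b\prec b$, which is impossible.
So $b\preceq\sigma_i*b$ for all $b$, and hence $UV*a\preceq U\sigma_iV*a$ for all
braids $U$ and $V$. This gives~(i).
\end{proof}

For $1\le s\le n-1$, let $v_s$ be the vertical arc $\operatorname{Re}z=s+\frac12$,
oriented upwards. It is fixed by $G_J$ whenever $s\notin J$.
Every representative of $v_s$ separates $s$ from $s+1$, and so meets $[s,s+1]$.
By Lemma~\ref{lem:mono}, $v_s\prec\sigma_s*v_s$.

\begin{lemma}\label{lem:omit}
Let $T,H\in B_n^+$ and let $J$ be proper. Suppose that for every $j\ge1$ there is
$P_j\in B_n^+$ with $P_jT^j\in G_JH$. Then $\supp(T)$ is proper.
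\end{lemma}

\begin{proof}
Choose $s\notin J$, and put $a=H^{-1}*v_s$ and $j=|H|+1$.
If $T$ involved every generator, we could spell $\sigma_sH$ by picking one letter
from each copy of $T$ in $P_jT^j$. Lemma~\ref{lem:mono} would then give
\[
v_s\prec\sigma_s*v_s=\sigma_sH*a\preceq P_jT^j*a=v_s,
\]
a contradiction.
\end{proof}

The next statement is known. It follows from~\cite[\S\S5--6]{LL08}, and it has an
algebraic counterpart in~\cite[Corollary~6.5]{CGGW19}. Our proof uses an
observation familiar from the theory of right-veering maps~\cite{HKM07}: a
product of positive twists fixes an arc only if each factor does.

\begin{lemma}\label{lem:commute}
Let $T\ne1$ be a positive braid whose support $J$ is proper. Then $\C_J$ is a
standard reduction system of every braid $\beta$ commuting with $T$.
\end{lemma}

\begin{proof}
Let $s\notin J$. Since $T$ fixes $v_s$, it fixes $a_s=\beta*v_s$.
For $i\in J$, Lemma~\ref{lem:mono}~(i) gives
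\[
a_s\preceq\sigma_i*a_s\preceq T*a_s=a_s .
\]
By Lemma~\ref{lem:mono}~(ii), the geodesic representing $a_s$ is disjoint from
$E_J$. So $\beta$ is represented by a homeomorphism $f$ such that
$f(v_s)\cap E_J=\emptyset$ for all $s\notin J$.

The arcs $v_s$ with $s\notin J$ cut $D$ into $k$ disks $S_1,\ldots,S_k$, each
containing one of the $k$ blocks. Each block also lies in one of the disks
$f(S_l)$. All of these contain punctures, so each of them contains exactly one
block. The boundary of a disk which contains one block and misses the others is
isotopic in $D_n$ to the round circle about that block.
Applying this to $S_l$ and to $f(S_l)$, we see that $\beta$ permutes the circles
about the blocks. It preserves the number of enclosed punctures, so
$\beta*\C_J=\C_J$.
\end{proof}

\section{Ultra summit sets of reducible braids}\label{sec:uss}

\begin{definition}\label{def:T}
Let $\beta\in[\alpha]^U$. For $i\ge0$ put $\beta_i=\cyc_0^i(\beta)$ and
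$A_i=A(\beta_i)$, and let $m\ge1$ be least with $\beta_m=\beta$.
Following~\cite{LL08}, we call $T_\beta=A_{m-1}\cdots A_1A_0$ the
\emph{cycling commutator} of $\beta$.
\end{definition}

The braid $T_\beta$ is positive and nontrivial. It commutes with $\beta$ because
$\beta_{i+1}=A_i\beta_iA_i^{-1}$. The following proposition takes the place
of~\cite[Proposition~7.3]{LL08}; its proof is in \S\ref{sec:proof}.

\begin{proposition}\label{prop:key}
Let $\C$ be an unnested reduction system of $\alpha$ with
$\infs(\alpha_\C)>\infs(\alpha)$. Then $\supp(T_\beta)$ is proper for every
$\beta\in[\alpha]^U$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k$ be the number of strands of $\alpha_\C$, so that $2\le k<n$.

\smallskip
(i) Let $\beta\in[\alpha]^U$. By Proposition~\ref{prop:key} and
Lemma~\ref{lem:commute}, $\C_{\supp(T_\beta)}$ is a standard reduction system
of $\beta$.

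\smallskip
(ii) Apply (i) to $\alpha^{-1}$ and use~\eqref{eq:dual}.

\smallskip
(iii) The braid $\alpha^{-1}$ is also split, so by~\eqref{eq:dual} it suffices to
consider $\beta\in[\alpha]^U$. Choose a conjugate $\gamma\in G_J$ of $\alpha$
with $J$ proper. Since $\alpha\ne1$, the set $J$ is nonempty, and $\C_J$ is a
reduction system of $\gamma$ with outer braid $1$.
If $\infs(\alpha)<0$, apply (i) to $\gamma$ and $\C_J$.
Otherwise $\beta$ is positive. Choose $H\in B_n^+$ with $H\beta=\gamma H$.
Then $H\beta^j=\gamma^jH\in G_JH$ for all $j$, so $\supp(\beta)$ is proper by
Lemma~\ref{lem:omit}. Now apply Lemma~\ref{lem:commute} with $T=\beta$.

\smallskip
(iv) By the theorem of Ker\'ekj\'art\'o and Eilenberg~\cite{Ker19,Eil34}, a
periodic $k$-braid is conjugate to a power of $\sigma_1\cdots\sigma_{k-1}$ or of
$\sigma_1(\sigma_1\cdots\sigma_{k-1})$. These are a $k$-th and a $(k-1)$-st root
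of $\hat\Delta^2$. So $(\alpha_\C)^q=\hat\Delta^{2l}$ for some $q\in\{k-1,k\}$
and $l\in\Z$. The non-periodic braid $\alpha'=\Delta^{-2l}\alpha^q$ has
$\alpha'_\C=1$, and is therefore split by~\eqref{eq:tube}.
Multiplication by $\Delta^{2l}$ carries the two ultra summit sets of $\alpha'$
onto those of $\alpha^q$, and does not change the action on closed curves.
So (iii) gives the result.

\smallskip
(v) By Lemma~\ref{lem:power}, applied to $\alpha_\C$ and to $\alpha$, there is
$1\le q\le k(k-1)/2<n(n-1)/2$ with
\[
\infs((\alpha^q)_\C)=q\,\INF(\alpha_\C)>q\,\INF(\alpha)\ge\infs(\alpha^q).
\]
Apply (i) to $\alpha^q$.

\smallskip
(vi) Apply (v) to $\alpha^{-1}$ and use~\eqref{eq:dual}.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:proof}

We carry a conjugator along the cycling orbit of $\beta$. This resembles
Gebhardt's transport~\cite{Geb05}, but here the braid at the other end of the
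conjugator is never cycled and need not lie in any summit set.

By \S\ref{ss:outer}, there are a conjugate $\gamma$ of $\alpha$ and a nonempty
proper set $J$ such that $\gamma*\C_J=\C_J$ and
$\inf(\hat\gamma)=\infs(\alpha_\C)$. Lemma~\ref{lem:twist} provides a positive
braid $W\in G_J$ with
\[
W\gamma=\gamma W\qquad\text{and}\qquad\inf(W\gamma)>\infs(\alpha).
\]
Choose $H\in B_n^+$ with $H\beta=\gamma H$. In the notation of
Definition~\ref{def:T}, set
\[
H_0=H,\qquad H_{i+1}=WH_iA_i^{-1}\quad(i\ge0).
\]
Since $W$ commutes with $\gamma$, we have $H_i\beta_i=\gamma H_i$ for all $i$.

We claim that every $H_i$ is positive. Indeed, if $H_i$ is positive, then
\[
\inf(WH_i\beta_i)=\inf(W\gamma H_i)\ge\inf(W\gamma)>\infs(\alpha)\ge\inf(\beta_i),
\]
and Lemma~\ref{lem:suffix} with $P=WH_i$ shows that $H_{i+1}$ is positive.

The sequence $A_i$ has period $m$, so
\[
H_{jm}\,T_\beta^{\,j}=W^{jm}H\in G_JH\qquad\text{for all }j\ge1 .
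\]
By Lemma~\ref{lem:omit}, $\supp(T_\beta)$ is proper. \qed

\noindent{\footnotesize Where an arXiv number is given, the numbering of
statements refers to that version.}

\end{document}
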